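\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\one}{\mathbf 1}

\title{Splitting multidimensional necklaces by guillotine cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multidimensional necklace theorem of de Longueville and \v{Z}ivaljevi\'c divides $n$ continuous measures on $[0,1]^d$ fairly among $k$ thieves by $m_1+\dots+m_d=n(k-1)$ axis-parallel hyperplanes, which create $\prod(m_i+1)$ boxes. We show that for every $k$ the hyperplanes can be replaced by guillotine cuts with prescribed directions. This leaves $n(k-1)+1$ boxes, the least possible number. Karasev, Rold\'an-Pensado and Sober\'on proved that for a prime power $k$ the whole tree of cuts can be prescribed, and asked whether this is true for all $k$. We prove that it is false for every other $k$. It fails in the square, where the number of missing cuts grows linearly with $n$, and it fails for three measures in dimension $3(k-1)$.
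\end{abstract}
\maketitle

\section{Introduction}

In a necklace splitting problem, an object carrying $n$ probability measures is cut into pieces, and the pieces are handed out to $k\ge2$ thieves. The division is \emph{fair} if each thief receives $1/k$ of each measure. Measures are called \emph{continuous} if they have densities. Alon \cite{Alon} proved that $n$ continuous measures on $I=[0,1]$ can be divided fairly with $n(k-1)$ cuts. De Longueville and \v{Z}ivaljevi\'c extended this to the cube.

\begin{thm}[\cite{LZ}]\label{thm:LZ}
Let $m_1+\dots+m_d=n(k-1)$, with integers $m_i\ge0$. Any $n$ continuous probability measures on $I^d$ have a fair division by hyperplanes, $m_i$ of which are orthogonal to $e_i$.
\end{thm}

The number of cuts is optimal, but there may be $\prod(m_i+1)$ pieces. A more economical operation is a \emph{guillotine cut} in direction $v$. It replaces a single piece $C$ by its lower part $C\cap\{\langle y,v\rangle<t\}$ and its upper part $C\cap\{\langle y,v\rangle\ge t\}$, either of which may be empty. Thus $N$ cuts produce $N+1$ pieces.

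A \emph{scheme} with $N$ cuts is a rooted binary tree whose $N$ inner nodes carry directions. One cuts in the direction at the root, and treats the lower and upper parts according to the left and right subtrees. Only the positions of the cuts are free. Karasev, Rold\'an-Pensado and Sober\'on proved the following.

\begin{thm}[{\cite[Theorem 3.2]{KRS}}]\label{thm:KRS}
Let $k$ be a prime power. For every scheme with $n(k-1)$ cuts, any $n$ continuous probability measures on $\R^d$ have a fair division following that scheme.
\end{thm}

For general $k$ they obtained Theorem~\ref{thm:LZ} with arbitrary prescribed directions, again with full hyperplanes. They pointed out that this gives no good control of the number of pieces, and asked whether Theorem~\ref{thm:KRS} holds for all $k$ \cite[Question 3.3]{KRS}. Cuts with free directions, a different problem, are studied in \cite{BS}.

Our aim is to settle both points. Theorem~\ref{thm:main} strengthens Theorem~\ref{thm:LZ} for every $k$: guillotine cuts suffice, their directions can be prescribed in any order, and the number of boxes drops to the optimal $n(k-1)+1$. The answer to the question, however, is negative whenever $k$ is not a prime power. Theorem~\ref{thm:plane} gives counterexamples with axis-parallel cuts in the square, and Theorem~\ref{thm:three} gives counterexamples with only three measures. Hence schemes can always be prescribed if and only if $d=1$ or $k$ is a prime power (Corollary~\ref{cor:iff}). The positive and negative results are compatible because in Theorem~\ref{thm:main} the thieves choose which piece to cut next.

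\"Ozaydin \cite{Oz} showed that the relevant Borsuk--Ulam theorem fails when $k$ is not a prime power. Alon's theorem shows that this alone does not produce bad measures. The main step here is Theorem~\ref{thm:compute}, which says that measures on the square can simulate any equivariant map. Encoding a computation by measures, with repeated copies to absorb stray cuts, is an idea from the complexity theory of consensus halving \cite{FG}. Equivariant maps were turned into counterexamples to other statements by Mabillard and Wagner \cite{MW} and by Avvakumov and Karasev \cite{AK}. Section~\ref{sec:three} borrows from these works the idea of cancelling an obstruction by local moves.

Throughout, $[k]=\{1,\dots,k\}$ and $W=\{y\in\R^k:\sum y_j=0\}$. The symmetric group $\Sy_k$ acts on $W$ by permuting coordinates.

\section{The guillotine theorem for any number of thieves}

We use the same topological tool as \cite{LZ}.

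\begin{thm}[\cite{BSS,Dold}]\label{thm:Dold}
Let $k$ be prime and $N=n(k-1)$. Every continuous $\Z_k$-equivariant map from the join $[k]^{*(N+1)}$ to $W^n$ has a zero.
\end{thm}

\begin{thm}[Guillotine necklace theorem]\label{thm:main}
Let $k\ge2$, $N=n(k-1)$, and let $v_1,\dots,v_N\in\R^d$ be nonzero. Any $n$ continuous probability measures on $I^d$ have a fair division into $N+1$ convex pieces, made by $N$ successive guillotine cuts in the directions $v_1,\dots,v_N$.
\end{thm}

To recover Theorem~\ref{thm:LZ}, use each $e_i$ exactly $m_i$ times and prolong the cuts.

Alon's reduction to primes applies once the statement is made stronger. Let $(*_k)$ be the assertion that, starting from \emph{any finite family} of disjoint convex subsets of $I^d$ whose union carries the measures, $n(k-1)$ successive guillotine cuts in any prescribed directions suffice for a fair division.

\begin{lem}\label{lem:product}
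The assertions $(*_{k_1})$ and $(*_{k_2})$ imply $(*_{k_1k_2})$.
\end{lem}

\begin{proof}
Use the first $n(k_1-1)$ directions to divide fairly among $k_1$ groups. Each group holds a family of disjoint convex sets. Apply $(*_{k_2})$ to these families in turn, with the normalized restrictions of the measures and the next $n(k_2-1)$ directions. The number of cuts is $n(k_1-1)+k_1n(k_2-1)=n(k_1k_2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove $(*_k)$ for $k$ prime. Let the family be $C_1,\dots,C_s$, with union $R_0$. Choose affine functions $a_i:I^d\to(0,1)$ whose gradients are positive multiples of $v_i$. Define $\psi_i:R_0\to(0,1)$ by $\psi_i=(j-1+a_i)/s$ on $C_j$. For $t\in I^N$, with $t_{N+1}=1$, put
\[
R_i=R_{i-1}\cap\{\psi_i\ge t_i\},\qquad P_i=R_{i-1}\setminus R_i\qquad(1\le i\le N+1).
\]
The sets $R_{i-1}\cap C_j$ are convex, and $\psi_i$ has disjoint ranges on them. So for $i\le N$, separating $P_i$ from $R_i$ splits at most one of them and takes one guillotine cut in direction $v_i$.

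The formulas $x_i=t_i\prod_{j<i}(1-t_j)$ define a quotient map from $I^N$ onto the $N$-simplex. The point $x$ determines the $t_i$ up to the first one equal to $1$, so it determines all $P_i$. Their measures are continuous in $t$, hence in $x$, and $P_i=\emptyset$ if $x_i=0$.

As in \cite{KRS}, a point of $[k]^{*(N+1)}$ therefore describes a distribution of the $P_i$. Record the share of every thief in every measure, minus $1/k$. This is an equivariant map to $W^n$, and it has a zero by Theorem~\ref{thm:Dold}.
\end{proof}

No smaller number of boxes suffices, even in partitions that are not guillotine. Take the normalized length measures on $n$ disjoint segments of the main diagonal. Boxes with disjoint interiors meet the diagonal in intervals with disjoint interiors. In a fair division each segment has at least $k-1$ left endpoints of these intervals in its interior, and the first interval supplies one more left endpoint. So $n(k-1)+1$ boxes are needed. These measures vanish on axis-parallel hyperplanes, so by compactness the same holds for all sufficiently close continuous approximations.

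\section{Two-dimensional necklaces and staircase divisions}\label{sec:stair}

The \emph{chain} $(v_1,\dots,v_N)$ is the scheme in which the $i$-th cut has direction $v_i$ and is applied to the upper part left by the previous cut. A \emph{staircase} is a chain $(e_1,e_2,e_1,e_2,\dots)$ in the plane.

We work in the quadrant $[0,\infty)^2$. In Sections~\ref{sec:stair}--\ref{sec:plane}, a \emph{division} consists of any number $N$ of coordinates $t_1,\dots,t_N$ with $t_i\ge t_{i-2}$, where $t_{-1}=t_0=0$, and a labelling $\omega:[N+1]\to[k]$. What remains after $i$ cuts is the quadrant $R_i$ with apex $(t_i,t_{i-1})$ or $(t_{i-1},t_i)$, according to parity. Thief $\omega(i)$ receives $P_i=R_{i-1}\setminus R_i$, where $R_{N+1}=\emptyset$.

Let $\delta_1,\dots,\delta_k$ be the standard basis of $\R^k$ and $\one$ their sum. Let $\Pi:\R^k\to W$ be the orthogonal projection and $\|\cdot\|$ the maximum norm.

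\begin{definition}
A \emph{valuation} is a symmetric, compactly supported Lipschitz function $H:[0,\infty)^2\to\R$. Its \emph{imbalance} on a division is
\begin{equation}\label{eq:imb}
[H]=\Pi\Big(H(0,0)\,\delta_{\omega(1)}+\sum_{i=1}^N H(t_{i-1},t_i)\,(\delta_{\omega(i+1)}-\delta_{\omega(i)})\Big).
\end{equation}
\end{definition}

We regard $H(t_{i-1},t_i)$ as the value of $R_i$, so the vector in parentheses lists the thieves' shares. If $H$ is the \emph{tail function} $\mu([a,\infty)\times[b,\infty))$ of a signed measure $\mu$, then $[H]=0$ means that $\mu$ is shared equally.

Suppose $H$ has Lipschitz constant $c$ and support in $[0,S]^2$. For $i\le N$ the value of $P_i$ is at most $c(\min(t_i,S)-\min(t_{i-2},S))$ in modulus. Summing, we see that \emph{$[H]$ is bounded uniformly over all divisions}, whatever the number of cuts.

Identify the diagonal with $[0,\infty)$. It meets $R_i$ in $[x_i,\infty)$, where $x_i=\max(t_{i-1},t_i)$. We say that the $i$-th cut \emph{lies at} $x_i$. The $x_i$ are nondecreasing, and $t_i=x_i$ whenever $x_i>x_{i-1}$. Divide the diagonal into \emph{blocks} $J_\ell=[(\ell-1)k,\ell k)$. The tail function $\Lambda_\ell$ of the length measure on $J_\ell$ is a valuation.

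\begin{definition}\label{def:system}
A \emph{system} is a sequence $(H_1,\dots,H_\beta)$ of valuations with $\|[H_\ell]\|\le\frac12$ on all divisions. A division \emph{obeys} the system if
\begin{enumerate}
\item[(i)] $[\Lambda_\ell]=[H_\ell]$ for $\ell=1,\dots,\beta$, and
\item[(ii)] at most $(\beta+1)(k-1)$ cuts lie in $J_1\cup\dots\cup J_\beta$.
\end{enumerate}
A block is \emph{clean} if exactly $k-1$ cuts lie in it. An \emph{extension} of a system is a system obtained by appending terms.
\end{definition}

\begin{lem}\label{lem:clean}
Suppose a division obeys $(H_1,\dots,H_\beta)$.
\begin{enumerate}
\item[(a)] It obeys every initial segment of this system.
\item[(b)] At most $k-1$ of the first $\beta$ blocks are not clean. At most $k(k-1)$ cuts lie in those blocks.
\item[(c)] A clean block $J_\ell$, $\ell\le\beta$, is split into $k$ intervals, and thief $j$ owns one of length $1+[H_\ell]_j$. Each cut lying in it has $t_i=x_i$.
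\item[(d)] If two consecutive blocks among the first $\beta$ are clean, the last owner in the first is the first owner in the second.
\end{enumerate}
\end{lem}

\begin{proof}
By (i), thief $j$ owns length $1+[H_\ell]_j\ge\frac12$ in $J_\ell$. Hence cuts lie at $k-1$ or more distinct interior points of $J_\ell$. Together with (ii) this gives (a) and (b). A clean block has no further cuts, which gives (c). In particular no cut lies at its left endpoint, which gives (d).
\end{proof}

The \emph{order} of a clean block is the permutation $\sigma\in\Sy_k$ listing its owners from left to right.

\section{Computability of equivariant maps}

\begin{definition}
A continuous map $f:W^r\to W$ is \emph{computable} if the following holds. For every system, all valuations $G_1,\dots,G_r$ and every $\eta>0$, there are an extension of the system and a valuation $G$ such that
\[
\|[G]-f([G_1],\dots,[G_r])\|\le\eta
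\]
on every division obeying the extension.
\end{definition}

The projections $W^r\to W$ are computable. By Lemma~\ref{lem:clean}(a), an estimate once obtained survives further extensions. Since imbalances are bounded, computable maps are therefore closed under linear combinations, compositions and locally uniform limits.

Below, products and real functions of vectors are taken coordinatewise.

\subsection{Averaging}

A valuation sees two consecutive cuts. It can therefore read the length of an interval and pass a function of this length from its owner to the next owner. The order of the owners is not under our control. Over many blocks, however, the transfers act as an averaging operator.

For $\sigma\in\Sy_k$ define a linear map of $\R^k$ by
\[
L_\sigma q=\sum_{j=1}^{k-1}q_{\sigma(j)}\,(\delta_{\sigma(j+1)}-\delta_{\sigma(j)}).
\]
Then $L_\sigma\one=\delta_{\sigma(k)}-\delta_{\sigma(1)}$. Call a probability vector $(p_\sigma)$ \emph{balanced} if $\sum p_\sigma L_\sigma\one=0$. Let $\mathcal A$ be the compact set of matrices $\mathrm{Id}+\frac12\sum p_\sigma L_\sigma$ with $p$ balanced.

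Every $A\in\mathcal A$ is doubly stochastic, so it commutes with $\Pi$ and does not increase $\|\cdot\|$. Its diagonal is positive, and for some $\sigma$ so are all entries $A_{\sigma(j+1),\sigma(j)}$. Hence the inequality
\[
\sum_a\Big(\sum_bA_{ab}q_b\Big)^2\le\sum_{a,b}A_{ab}q_b^2=\sum_bq_b^2
\]
is strict unless $q$ is a multiple of $\one$. By compactness there is $\kappa<1$ such that every $A\in\mathcal A$ has Euclidean operator norm at most $\kappa$ on $W$.

\begin{lem}\label{lem:average}
Let a system, a valuation $G$, a Lipschitz function $\phi:\R\to[-1,1]$ and $\eta>0$ be given. There are an extension and a valuation $G'$ with the following property. For each division obeying the extension there is $A\in\mathcal A$ such that, with $z=[G]$,
\[
\big\|[G']-\big(z-\phi(z)+A\phi(z)\big)\big\|\le\eta .
\]
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $\|[\varepsilon G]\|\le\frac12$ on all divisions, and append $M$ copies of $\varepsilon G$ to the system. Let $\chi:\R\to[0,1]$ be Lipschitz, equal to $1$ on $[\frac12,k-\frac12]$ and to $0$ outside $(0,k)$. For each new block $J_\ell=[c,c+k)$ define a valuation by
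\[
T_\ell(a,b)=T_\ell(b,a)=\chi(b-c)\,\phi\Big(\frac{b-\max(a,c)-1}{\varepsilon}\Big)\qquad(a\le b).
\]
Put $G'=G+\frac1{2M}\sum_\ell T_\ell$, and consider a division obeying the extension.

Only cuts lying in $J_\ell$ contribute to $[T_\ell]$. Suppose $J_\ell$ is clean with order $\sigma$, and the $i$-th cut ends the interval of thief $\sigma(j)$. By Lemma~\ref{lem:clean}(c), this interval runs from $\max(t_{i-1},c)$ to $t_i$ and has length $1+\varepsilon z_{\sigma(j)}$. Also $\chi(t_i-c)=1$. So $T_\ell(t_{i-1},t_i)=\phi(z_{\sigma(j)})$, and \eqref{eq:imb} gives $[T_\ell]=L_\sigma\phi(z)$.

Let $p_\sigma$ be the proportion of the new clean blocks that have order $\sigma$. By Lemma~\ref{lem:clean}(b),
\[
[G']=z+\tfrac12\sum p_\sigma L_\sigma\phi(z)+O(1/M).
\]
The new clean blocks form at most $k$ runs. By Lemma~\ref{lem:clean}(d), the vectors $L_\sigma\one$ telescope along each run, so $\sum p_\sigma L_\sigma\one=O(1/M)$. Both implied constants depend only on $k$. By compactness, the distance from $p$ to the balanced vectors tends to $0$ uniformly as $M\to\infty$. Take $M$ large.
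\end{proof}

\subsection{Powers and general maps}

\begin{lem}\label{lem:power}
For every integer $a\ge1$ the map $y\mapsto\Pi(y^a)$ is computable.
\end{lem}

\begin{proof}
By homogeneity we may assume that the input $y=[G]$ satisfies $\|y\|\le\frac12$ on all divisions. Fix positive integers $r,\nu$ and put $\tau=1/(2\nu)$.

We first compare the coordinates of $y$ with a threshold $\alpha\in[-\frac12,\frac12]$. Choose a Lipschitz $\phi:\R\to[-1,1]$ with
\[
\phi(\alpha+1+u)=\phi(\alpha-1+u)=u\qquad\text{for }|u|\le1-\tau/2 .
\]
Apply Lemma~\ref{lem:average} $r$ times in succession, with $\eta=\tau/(2r)$. We get valuations with imbalances $z^0=y,z^1,\dots,z^r$. Call the last one $G_\alpha$. On every obeying division,
\begin{equation}\label{eq:crude}
\|[G_\alpha]\|\le 2r+1 .
\end{equation}

Suppose in addition that $|y_j-\alpha|\ge\tau$ for all $j$. Put $s=\sgn(y-\alpha\one)$ and $q^i=z^i-\alpha\one-s$. Then $\|q^0\|\le1-\tau$. As long as $\|q^i\|\le1-\tau/2$, we have $\phi(z^i)=q^i$, and hence $\|q^{i+1}-A_iq^i\|\le\eta$ for some $A_i\in\mathcal A$. By induction $\|q^i\|\le1-\tau+i\eta$ for all $i\le r$, and $\|q^r-A_{r-1}\cdots A_0q^0\|\le\tau/2$. Since $\Pi q^r=z^r-\Pi s$, we obtain
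\begin{equation}\label{eq:fine}
\|[G_\alpha]-\Pi\sgn(y-\alpha\one)\|\le\sqrt k\,\kappa^r+\tau .
\end{equation}

Now let $\alpha$ run through the midpoints of $\nu$ equal subintervals of $[-\frac12,\frac12]$, extending the system each time. Put $G'=\frac a{2\nu}\sum_\alpha\alpha^{a-1}G_\alpha$. For $|u|\le\frac12$,
\[
\frac a2\int_{-1/2}^{1/2}\alpha^{a-1}\sgn(u-\alpha)\,d\alpha=u^a+\mathrm{const},
\]
and the corresponding Riemann sum has error $O(1/\nu)$. On a given division, at most $k$ thresholds are closer than $\tau$ to a coordinate of $y$. Use \eqref{eq:crude} for these and \eqref{eq:fine} for the others. This gives
\[
\|[G']-\Pi(y^a)\|=O(\kappa^r+r/\nu),
\]
with a constant depending only on $a$ and $k$. Choose $r$ large, and then $\nu$.
\end{proof}

\begin{thm}\label{thm:compute}
Every continuous $\Sy_k$-equivariant map $f:W^r\to W$ is computable.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:power} and polarization, $(y_1,\dots,y_a)\mapsto\Pi(y_1\cdots y_a)$ is computable. Let $m$ be a monomial in the input vectors and $\overline m$ the mean of its coordinates. If $g$ is computable, then so is
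\[
\overline m\,g=\Pi(mg)-\Pi\big((\Pi m)\,g\big).
\]
Hence $\Pi F$ is computable for every linear combination $F$ of maps $\overline m_1\cdots\overline m_s\,m_0$, where the $m_i$ are monomials, possibly of degree $0$.

View an element of $W^r$ as $k$ points of $\R^r$. The means $\overline m$ determine these points as a multiset. Together with the coordinates of the first point, they separate the orbits of the subgroup $\Sy_{k-1}$ fixing $1$. The first coordinate of $f$ is $\Sy_{k-1}$-invariant. By the Stone--Weierstrass theorem it is approximated, on any $\Sy_k$-invariant compact set, by the first coordinate of some $F$. By equivariance $F$ approximates $f$, and so does $\Pi F$.
\end{proof}

\section{Prescribed schemes in arbitrary dimension}\label{sec:plane}

From now on $k$ is not a prime power. If $p$ is a prime and $p^a$ is its largest power dividing $k$, then $p^a<k$ and $p\nmid\binom k{p^a}$. Therefore
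\begin{equation}\label{eq:gcd}
\gcd\Big\{\binom kj:0<j<k\Big\}=1 .
\end{equation}
We recall the short proof of the next result.

\begin{thm}[\"Ozaydin \cite{Oz}]\label{thm:Oz}
Every free $\Sy_k$-complex of dimension $k-1$ has an equivariant map to the unit sphere $S(W)$.
\end{thm}

\begin{proof}
Since $S(W)\cong S^{k-2}$, the primary obstruction is the only one. Its restriction to $\Sy_j\times\Sy_{k-j}$ vanishes, because this subgroup fixes a point of $S(W)$. By transfer the obstruction is annihilated by $\binom kj$. Now use \eqref{eq:gcd}.
\end{proof}

To return from functions to measures we use the following remark.

\begin{lem}\label{lem:tail}
A continuous function on $I^d$ that vanishes whenever some coordinate equals $1$ is a uniform limit of tail functions $t\mapsto\int_{\prod[t_i,1]}\rho$ of polynomials $\rho$.
\end{lem}

\begin{proof}
Its Bernstein polynomials vanish on the same facets. Such a polynomial $p$ is the tail function of $(-1)^d\partial_1\cdots\partial_dp$.
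\end{proof}

\begin{thm}[Staircase theorem]\label{thm:plane}
If $k$ is not a prime power, there is $n_0=n_0(k)$ with the following property. For every $n$ there are $n$ probability measures on $I^2$, with positive polynomial densities, such that every fair staircase division has at least
\[
n(k-1)+\lfloor n/n_0\rfloor
\]
cuts.
\end{thm}

\begin{proof}
\emph{One extra cut.} Start with the system of $k$ zero valuations. For $\ell\le k$, let $G_\ell$ be the tail function of the measure $x\,dx$ on the diagonal block $J_\ell$. Let $O\subset W$ be the orbit of $\Pi(1,2,\dots,k)$. On an obeying division one of these $k$ blocks is clean. It is cut into unit intervals, so $[G_\ell]\in O$ for that block. Thus $([G_1],\dots,[G_k])$ lies in the closed invariant set
\[
Z=\{(y_1,\dots,y_k)\in W^k: y_\ell\in O\text{ for some }\ell\}.
\]

Distinct points of $O$ are at least $1$ apart. Map $Z$ equivariantly to the join $O^{*k}$ by taking, in the $\ell$-th factor, the point of $O$ nearest to $y_\ell$, with weight proportional to $\max(0,\frac13-\dist(y_\ell,O))$. This join is a free complex of dimension $k-1$. So Theorem~\ref{thm:Oz} gives an equivariant map $Z\to S(W)$. Extend it to an equivariant $f:W^k\to W$ by Tietze's theorem and averaging.

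By Theorem~\ref{thm:compute}, there are an extension $(H_1,\dots,H_\beta)$ and a valuation $G$ with $[G]\ne0$ on every obeying division. Put $n_0=\beta+1$ and
\[
\mathcal F=(\Lambda_1-H_1,\dots,\Lambda_\beta-H_\beta,\,G).
\]
A division on which all members of $\mathcal F$ have zero imbalance satisfies (i) of Definition~\ref{def:system}, so it violates (ii). That is, more than $n_0(k-1)$ of its cuts lie in $[0,k\beta)$.

\emph{Many extra cuts.} For $c\ge0$ put $H^c(a,b)=H((a-c)_+,(b-c)_+)$. Given a division, delete the cuts lying in $[0,c]$ together with the labels of the pieces they cut off, and replace each remaining $t_i$ by $(t_i-c)_+$. By \eqref{eq:imb}, the imbalance of $H$ on the new division equals that of $H^c$ on the old one. So the family $\mathcal F$ shifted by $c$ forces more than $n_0(k-1)$ cuts into $(c,c+k\beta)$.

Let $q=\lfloor n/n_0\rfloor$. Take the shifts of $\mathcal F$ by $c=jk\beta$ for $0\le j<q$, and add the valuations $\Lambda_\ell$ of the next $n-qn_0$ blocks. If these $n$ valuations all have zero imbalance, the division has at least $n(k-1)+q$ cuts.

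\emph{Passing to measures.} Rescale so that all supports lie in $[0,1)^2$. The divisions of $I^2$ with fewer than $n(k-1)+q$ cuts form a compact set, on which our $n$ imbalances have no common zero. The same is then true for any signed measures whose tail functions are uniformly close to our valuations. By Lemma~\ref{lem:tail} we may choose them with polynomial densities.

The first valuation is $\Lambda_1$, which comes from a positive measure. Spreading that measure over small squares along the diagonal and approximating in $L^1$, we may take the first density strictly positive. Add a large multiple of it to each of the others, and normalize. This does not change which divisions are fair.
\end{proof}

\begin{cor}\label{cor:iff}
Let $d\ge1$ and let $k\ge2$ be any integer. The conclusion of Theorem~\ref{thm:KRS} holds for all $n$ if and only if $d=1$ or $k$ is a prime power.
\end{cor}

\begin{proof}
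On a line, every scheme with $N$ cuts produces all partitions into $N+1$ intervals, so the case $d=1$ is Alon's theorem. Prime powers are covered by Theorem~\ref{thm:KRS}. Otherwise take $n\ge n_0$ in Theorem~\ref{thm:plane} and multiply the measures by Lebesgue measure on $I^{d-2}$.
\end{proof}

\section{Three measures suffice}\label{sec:three}

The number $n_0$ above is large. In higher dimension a different construction needs only three measures.

Put $D=2(k-1)$ and $N=3(k-1)$, and consider the chain $(e_1,\dots,e_N)$ in $I^N$, with cuts at $t_1,\dots,t_N$. It has $D+k$ pieces. Call the first $D$ \emph{early} and the last $k$ \emph{late}. The \emph{size} $x_i$ of the $i$-th piece is $k$ times its volume. The sizes range over $\Delta=\{x\in\R^{N+1}_{\ge0}:\sum x_i=k\}$. Write $r_i=k-x_1-\dots-x_i$ and $x(A)=\sum_{i\in A}x_i$.

\begin{definition}
A \emph{rule} is a continuous map $h:\Delta\to\C^{N+1}$ such that $h_i$ depends only on $x_1,\dots,x_i$, $h_i=0$ when $x_i=0$, and $\sum h_i=0$.
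\end{definition}

Integrating a complex polynomial of mean zero over the pieces gives a semialgebraic rule. \emph{These rules are dense.} Indeed, for any rule $h$, the function $F(t)=h_{N+1}(x(t))$ vanishes when some $t_j=1$, and $\sum_{j>i}h_j=F(t_1,\dots,t_i,0,\dots,0)$. Apply Lemma~\ref{lem:tail} to $F$ and subtract the mean of the resulting polynomial, which is small because $F(0)=0$.

Let $X\subset\Delta\times[k]^{N+1}$ be the compact set of pairs $(x,\omega)$ in which every thief has total size $1$. Let $V=W\otimes\C\cong\R^D$, and define
\[
\Phi_h:X\to V,\qquad \Phi_h(x,\omega)_j=\sum_{\omega(i)=j}h_i(x).
\]
We seek a rule for which $\Phi_h$ has no zero.

A thief is \emph{full} if his early pieces have total size $1$. Let $X'\subset X$ be the set where some thief is full. The early sizes $b=(x_1,\dots,x_D)$ range over a $D$-simplex $B$. Let $Y$ be the polyhedron of pairs $(b,\lambda)$, with $\lambda:[D]\to[k]$ and all $b(\lambda^{-1}(j))\le1$, in which the labels of zero coordinates are forgotten. Let $K\subset Y$ be the part where some thief is full. Radial projection identifies $K$ with $[k]^{*D}$. Its top simplices have dimension $D-1$ and are indexed by the labellings $\lambda$.

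A point of $Y$ is completed to a point of $X$ by giving thief $j$ the piece $D+j$, of size $1-b(\lambda^{-1}(j))$. This defines $\Phi_h$ on $Y$. If no thief is full, each has exactly one late piece. So every point of $X\setminus X'$ comes from $Y$ after renaming the thieves, and it suffices to avoid zeros on $X'$ and on $Y$.

\subsection{Cancelling the degree}

\begin{prop}\label{prop:degree}
There is a rule $h$ such that $\Phi_h$ has no zero on $X'$ and $\Phi_h:K\to V\setminus0$ is null-homotopic.
\end{prop}

\begin{proof}
\emph{An initial rule.} Let $\zeta$ be a primitive cube root of unity. Let $u$ equal $\zeta,\bar\zeta,1$ on the consecutive thirds $U_1,U_2,U_3$ of $[0,k]$. Lay out the early pieces as consecutive intervals starting at $0$, and give each the integral of $u$ over it. Share the rest of the integral among the late pieces in proportion to size. This defines a rule $h$.

Thief $j$ receives $a_{j1}\zeta+a_{j2}\bar\zeta+a_{j3}$, where $a_{js}\ge0$ is his amount of $U_s$ and $\sum_sa_{js}=1$. This value depends only on the early pieces and their labels. In particular $f=\Phi_h|_K$ is $\Sy_k$-equivariant.

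Suppose $\Phi_h$ is purely imaginary at a point of $X'$. Then all $a_{j3}=\frac13$. The early pieces of a full thief thus reach into $U_3$, so the early pieces cover $U_1\cup U_2$. Hence every thief has a nonempty early piece. If even $\Phi_h=0$, then all $a_{js}=\frac13$. Each of $U_1,U_2$ would then have in its interior $k-1$ of the $D-1$ points separating early pieces, which is impossible. So $\Phi_h\ne0$ on $X'$. Moreover, $f$ takes no purely imaginary value on the subcomplex $K_0\subset K$ of simplices that omit a label.

\emph{The class of $f$.} By Hopf's theorem, maps $K\to V\setminus0$ are classified up to homotopy by $H^{D-1}(K;\Z)$. Orient the top simplices by the order of the coordinates. The group $\Sy_k$ preserves these orientations and that of $V$, and it acts freely outside $K_0$.

For $0<j<k$ choose a purely imaginary ray in $V$ fixed by $\Sy_j\times\Sy_{k-j}$. Deform $f$ relative to $K_0$, equivariantly for this subgroup, so that the $(D-2)$-skeleton misses the ray. The intersection numbers of the top simplices with the ray form a cochain representing the class of $f$. It is invariant under the subgroup and vanishes on $K_0$. Its $\Sy_k$-translates represent the same class, so their sum over cosets is an invariant cochain representing $\binom kj$ times the class. By \eqref{eq:gcd}, the class of $f$ itself has an $\Sy_k$-invariant representative supported on surjective labellings.

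It remains to show that, for a surjective $\lambda_0$ and $a\in\Z$, we can add $a$ times the indicator cochain of the orbit $\Sy_k\lambda_0$ without creating zeros on $X'$. The change will be supported near one point $b^0\in B$. Choosing distinct points lets us treat all orbits independently.

\emph{Rules at one point.} Put $A_j=\lambda_0^{-1}(j)$, and assume $D\in A_k$. Choose positive $b^0_1,\dots,b^0_{D-1}$ with sum less than $1$ which, together with $1$, are linearly independent over $\mathbb Q$. Define $b^0_D$ by $b^0(A_k)=1$. No other subset of $[D]$ has size $1$.

Let $X'_0$ be the part of $X'$ over $b^0$. At each of its points one thief has the early set $A_k$. Every other thief is still owed an amount in
\[
\Sigma=\{1-b^0(A):A\subset[D]\setminus A_k\}\subset(0,1].
\]
Each of these $k-1$ thieves has exactly one nonempty late piece, except for at most one thief who has two.

Let $\Theta$ be the finite-dimensional complex space of $\mathbb Q$-linear maps from the rational span of $\Sigma$ to $\C$. For $\theta\in\Theta$ choose a continuous $\gamma:\R\to\C$ that agrees with $\theta$ on the finite set $\Sigma\cup(\Sigma-\Sigma)$. On $X'_0$ put $g_i=0$ for $i<D$, $g_D=-\theta(r_D)$, and $g_i=\gamma(x_i)$ for $i>D$, with one exception. If a thief has two nonempty late pieces $l<i$, put
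\[
g_i=\theta(x_l+x_i)-\gamma(x_l).
\]
A thief who is owed $s\in\Sigma$ then receives $\theta(s)$, and $\sum g_i=0$.

The exceptional value equals $\gamma(x_i)$ whenever $x_l$ or $x_i$ lies in $\Sigma$. This shows that $g$ is continuous where one of the two pieces shrinks to zero. If neither size lies in $\Sigma$, then at any point of $X'_0$ with these two sizes both pieces belong to the thief with two late pieces. So $g_i$ depends only on $x_1,\dots,x_i$.

Extend $g$ to a rule as follows. Keep $g_i=0$ for $i<D$. Extend $g_D,g_{D+1},\dots$ in turn by Tietze's theorem, with $g_i$ a function of $x_1,\dots,x_i$, requiring $g_i=0$ where $x_i=0$ and $g_1+\dots+g_i=0$ where $r_i=0$. These requirements agree with each other and with the given values. Doing this for a basis of $\Theta$, we obtain rules $g^\theta$, linear in $\theta$, that give $\theta(s)$ on $X'_0$ to each thief owed $s\in\Sigma$.

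\emph{The local move.} On the part of $X'_0$ with early labelling $\lambda$, the map $\Phi_{h+g^\theta}$ has a constant value $\ell_\lambda(\theta)$. Here $\ell_\lambda:\Theta\to V$ is complex affine, $\ell_\lambda(0)\ne0$, and $\ell_{\sigma\lambda}=\sigma\ell_\lambda$. Let $Z_\lambda$ be its zero set.

The numbers $1-b^0(A_j)$, $j<k$, are linearly independent over $\mathbb Q$, so $\ell_{\lambda_0}$ is onto. Comparing coefficients shows that $1-b^0(A)\in\Sigma$ lies in their span only if $A$ is one of the $A_j$. If $\lambda\notin\Sy_k\lambda_0$, some thief is thus owed an amount outside that span, and so $Z_{\lambda_0}\not\subset Z_\lambda$.

Hence the connected set $\Theta\setminus\bigcup Z_\lambda$ contains a small $(D-1)$-sphere linking $Z_{\lambda_0}$ at a point that lies on no $Z_\lambda$ with $\lambda\notin\Sy_k\lambda_0$. Joining this sphere to $0$ and covering it $a$ times, we get a map $\vartheta:\R^{D-1}\to\Theta\setminus\bigcup Z_\lambda$ that is zero outside a compact set. On the one-point compactification, $\ell_\lambda\circ\vartheta$ has degree $a$ for $\lambda\in\Sy_k\lambda_0$ and degree $0$ otherwise. Put
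\[
\theta(b)=\big(1-|b(A_k)-1|/\varepsilon\big)_+\;\vartheta\big((b_i-b^0_i)_{i<D}/\varepsilon\big),
\]
and replace $h$ by $h+g^{\theta(b)}$. This is a rule because $g_i^\theta=0$ for $i<D$.

For small $\varepsilon$, the affected points of $X'$ satisfy $b(A_k)=1$ and are close to $X'_0$. There the new map is uniformly close to $\ell_\lambda(\theta(b))$, which is bounded away from $0$. So no zero appears on $X'$. The numbers $b_1,\dots,b_{D-1}$ are local coordinates on all the affected simplices of $K$, and their orientation is the same on each. Giving $\R^{D-1}$ that orientation, we see that the class changes by the required cochain.
\end{proof}

\subsection{Removing the remaining zeros}

We need a special case of Michael's selection theorem \cite[Theorem 1.2]{Mi}. Let $T$ be a completely metrizable space of dimension at most $D$, let $\mathcal E$ be a Banach space, and let $\mathcal O\subset T\times\mathcal E$ be open with all fibres over $T$ nonempty and $(D-1)$-connected. Then every continuous section of $\mathcal O$ over a closed subset of $T$ extends to $T$. Michael's hypotheses hold because the fibres are closed in the completely metrizable space $\mathcal O$, vary lower semicontinuously, and are equi-locally contractible.

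\begin{prop}\label{prop:nozero}
There is a rule $h$ such that $\Phi_h$ has no zero on $X$.
\end{prop}

\begin{proof}
\emph{General position.} Take $h$ from Proposition~\ref{prop:degree}. Its properties survive small perturbations, so we may assume it is semialgebraic. Let $E$ be the set of $b\in B$ with $r_D>0$ such that
\begin{equation}\label{eq:coincide}
\sum_{i\in A}h_i(b)=\sum_{i\in A'}h_i(b)
\end{equation}
for two distinct, possibly empty, subsets $A,A'$ of the support of $b$.

For each $i\le D$, add to $h$ a small multiple $\varepsilon_i\in\C$ of the rule that gives $x_ir_i$ to piece $i$, gives $-x_ix_l$ to each piece $l>i$, and gives $0$ to the others. For fixed $b$ with $r_D>0$, equation \eqref{eq:coincide} is a nontrivial complex affine condition on $(\varepsilon_i)$: consider the largest index in $A\triangle A'$. So a generic choice gives $\dim E\le D-2$.

Put $B_0=\overline E\cup\{r_D=0\}$. Over $B\setminus B_0$, a full thief has a nonzero value, and this value involves only early pieces.

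Let $\mathcal G\cong\C^k$ be the space of polynomials of degree less than $k$. For $p\in\mathcal G$ put $F(r)=r(r_D-r)p(r)$. Define a rule by $g^p_i=0$ for $i\le D$ and $g^p_i=F(r_{i-1})-F(r_i)$ for $i>D$. At $y\in Y\setminus K$, the $k-1$ nodes $r_{D+1},\dots,r_N$ are distinct points of $(0,r_D)$. So the affine map $\ell_y(p)=\Phi_{h+g^p}(y)$ is onto $V$. Its zero set is a complex line, parallel to the polynomial whose roots are the nodes.

Let $Z\subset Y$ be the preimage of $\overline E$, so $\dim Z\le D-2$. Adding a small generic $g^p$ leaves $E$ unchanged and makes $\Phi_h\ne0$ on $Z$. Since $V\setminus0$ is $(D-2)$-connected, the null-homotopy on $K$ extends to $K\cup Z$. Hence $\Phi_h|_{K\cup Z}$ extends to a map $\Psi:Y\to V\setminus0$. Note that $K\cup Z$ contains the preimage of $B_0$.

\emph{One fibre.} Fix $b\notin B_0$, and let $y_1,\dots,y_s$ be the points of $Y\setminus K$ over $b$. Their lines are distinct. Indeed, different nodes give different directions. If two points have the same nodes, they have the same $x$, and their maps $\ell_y$ differ by a constant, which is nonzero since $b\notin E$.

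Let $M_b\subset\mathcal G$ be the complement of these lines, and consider
\[
(\ell_{y_1},\dots,\ell_{y_s}):M_b\to(V\setminus0)^s .
\]
Both spaces are $(D-2)$-connected. A small sphere linking only the $i$-th line maps by a homotopy equivalence to the $i$-th factor, and null-homotopically to the others. So the map is onto on all homotopy groups. By Alexander duality and the Hurewicz theorem, $\pi_{D-1}(M_b)\cong\Z^s$, so the map is also injective on $\pi_{D-1}$. Its homotopy fibre is therefore $(D-1)$-connected.

\emph{Selection.} Let $\mathcal E$ be the Banach space of pairs $(p,\eta)$, where $p\in\mathcal G$ and $\eta:Y\times I\to V$ is continuous and vanishes on $K\times I$ and on $Y\times\{0,1\}$. Let $\mathcal O\subset B\times\mathcal E$ consist of those $(b,p,\eta)$ for which
\[
(1-t)\Phi_{h+g^p}(y)+t\Psi(y)+\eta(y,t)\ne0
\]
for all $t\in I$ and all $y\in Y$ over $b$. This set is open because $Y$ is compact. It contains $(b,0,0)$ for $b\in B_0$, and hence for all $b$ in a closed neighbourhood of $B_0$.

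For $b\notin B_0$, the points $y\in K$ impose no condition, since the coordinate of a full thief is constant and nonzero. The paths $\eta(y_i,\cdot)$ can be prescribed independently. So the fibre of $\mathcal O$ over $b$ is the product of the homotopy fibre above with a linear space.

Apply Michael's theorem over $B\setminus B_0$. We obtain a continuous section $(p(b),\eta(b))$ of $\mathcal O$ over $B$ that vanishes near $B_0$. For the rule $h+g^{p(b)}$ there is no zero on $Y$, as we see by taking $t=0$. There is none on $X'$ either: over $B_0$ nothing has changed, and elsewhere a full thief has a nonzero value.
\end{proof}

\begin{thm}\label{thm:three}
Suppose that $k$ is not a prime power, $n\ge3$ and $d\ge3(k-1)$. There are a chain of $n(k-1)$ axis-parallel cuts and $n$ continuous probability measures on $I^d$ that have no fair division following this chain.
\end{thm}

\begin{proof}
Taking products with Lebesgue measure, we may assume $d=N=3(k-1)$. By density and the compactness of $X$, the rule in Proposition~\ref{prop:nozero} may be taken to come from a complex polynomial $\rho$ of mean zero. For small $\varepsilon$, the functions $1$, $1+\varepsilon\operatorname{Re}\rho$ and $1+\varepsilon\operatorname{Im}\rho$ are positive probability densities. A fair division following $(e_1,\dots,e_N)$ would be a zero of $\Phi_h$. This settles $n=3$.

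For $n>3$, compress these measures into the half $\{y_1>\frac12\}$ of the cube. Add the uniform measures on $n-3$ disjoint slabs orthogonal to $e_1$ in the other half. Prefix the chain with $(n-3)(k-1)$ further cuts in direction $e_1$.

Consider a fair division. If some cut in direction $e_1$ lies in $\{y_1>\frac12\}$, then the slabs are divided only by cuts in that direction, and each needs $k-1$ of them. So in any case at most one such cut lies in $\{y_1>\frac12\}$. That half is then divided according to the original chain, a contradiction.
\end{proof}

\section{Concluding remarks}

A staircase with $2n(k-1)-1$ cuts always admits a fair division: make the horizontal cuts trivial and apply Alon's theorem to the vertical ones. So for fixed $k$ the excess $\lfloor n/n_0\rfloor$ in Theorem~\ref{thm:plane} has the correct order in $n$. We have not tried to optimize the constant.

One measure can be divided fairly along any scheme with $k-1$ cuts, by splitting the mass at each node in proportion to the numbers of leaves. In view of Theorem~\ref{thm:three}, the only number of measures for which we have neither a general proof nor a counterexample is $n=2$. We also do not know the least number of measures needed for a counterexample in the square.

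\end{document}
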